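\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\polsat}{\textup{\textsc{PolSat}}}
\newcommand{\poleqv}{\textup{\textsc{PolEqv}}}
\newcommand{\progsat}{\textup{\textsc{ProgSat}}}
\newcommand{\cl}[1]{\textup{\textsf{#1}}}

\begin{document}

\title{Equations over finite groups with the commutator operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horv\'ath and Szab\'o asked in 2011 how hard it is to check identities and to solve equations over a finite group when the commutator is a basic operation. For non-nilpotent groups only hardness results were known. We settle the question for identities. If the squares of a group generate a nilpotent subgroup, then its identities can be checked in randomized polynomial time. For every other finite group the problem is \cl{co-NP}-complete. No complexity hypothesis is used. For solving equations we give, under the randomized Exponential Time Hypothesis, a classification that is complete for groups with abelian Sylow $2$-subgroups and partial in general. In particular both problems are tractable for $S_3$. The proofs translate programs over a group into modular circuits, one prime at a time.
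\end{abstract}

\maketitle

\section{Introduction}

A question about a finite algebraic structure is often a question about small circuits in disguise. Equations over finite groups are a good illustration. Their complexity depends on how cheaply the group can compute a long conjunction, and this cost is governed by the normal subgroups.

A \emph{polynomial} over a finite algebra $A$ is a formula built from variables, constants and basic operations. Its size is the number of nodes of its tree. We study two problems.
\begin{itemize}
\item[] $\polsat(A)$: \quad Do two given polynomials agree on some assignment?
\item[] $\poleqv(A)$: \quad Do two given polynomials agree on all assignments?
\end{itemize}
For groups in the usual language both problems are in \cl{P} in the nilpotent case \cite{GR02,BL04}. In the non-solvable case they are complete for \cl{NP} and \cl{co-NP}, respectively \cite{GR02,HLMS07}. The Exponential Time Hypothesis excludes polynomial time from Fitting length three on \cite{Wei20,IKKW-TOCS}. Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK25} showed that $\poleqv$ has a randomized polynomial time algorithm exactly for nilpotent-by-nilpotent groups. They assume the randomized Exponential Time Hypothesis (rETH) and the Constant Degree Hypothesis (CDH) of \cite{BST90}.

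These results depend on the language. Group theorists write their identities with the commutator $[x,y]=x^{-1}y^{-1}xy$, and expanding nested commutators makes a formula exponentially longer. So consider the algebra
\[
G^c=(G;\ \cdot,\ {}^{-1},\ [\ ,\ ]).
\]
Horv\'ath and Szab\'o proved that nilpotent groups stay tractable whatever term operations are added, while every other group becomes hard after adding a suitable one \cite{HS11}. For $A_4$ the commutator suffices \cite{HS12}. In \cite[Problem 1]{HS11} they asked for the complexity of both problems over $G^c$, for every finite group $G$. Kompatscher \cite{Kom19} proved hardness for a large class of solvable groups. He also showed that the commutator together with one fixed $4$-ary operation makes all non-nilpotent groups hard. The commutator alone remained open. To our knowledge no non-nilpotent group, not even $S_3$, was known to stay tractable.

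Our first theorem answers the question for identities.

\begin{thm}\label{thm:eqv}
Let $G$ be a finite group. If the squares of $G$ generate a nilpotent subgroup, then $\poleqv(G^c)$ is in \cl{co-RP}. Otherwise it is \cl{co-NP}-complete, even for inputs without constants.
\end{thm}

Thus $S_3$ and all dihedral groups are tractable. The new part of the theorem is the algorithm. The hardness part is a variant of the colouring reductions in \cite{GR02,HLMS07,HS11,Kom19}, and we prove it to have it in exactly the required range.

For satisfiability the interaction of different primes matters. If the squares of $G$ generate a nilpotent subgroup, then for each odd prime $p$ the Sylow $p$-subgroup $N_p$ is normal. Fix a Sylow $2$-subgroup $P$, and let $E_p=P/C_P(N_p)$ be the group of automorphisms that it induces on $N_p$. We say that $P$ \emph{acts independently} if the natural map $P\to\prod_p E_p$ is onto.

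\begin{thm}\label{thm:sat}
Let $G$ be a finite group with a Sylow $2$-subgroup $P$.
\begin{enumerate}
\item If the squares of $G$ generate a non-nilpotent subgroup, then $\polsat(G^c)$ is \cl{NP}-complete.
\item If they generate a nilpotent subgroup and $P$ does not act independently, then $\polsat(G^c)$ is not in \cl{BPP}, unless rETH fails.
\item If they generate a nilpotent subgroup and $P$ acts independently, then $\polsat(G^c)$ is in \cl{RP} in each of the following cases:
\begin{enumerate}
\item $P$ is abelian,
\item all squares of $P$ are central in $P$, and exactly one $E_p$ is non-trivial.
\end{enumerate}
\end{enumerate}
\end{thm}

Under rETH this classifies all groups with abelian Sylow $2$-subgroups. It does not classify all finite groups, and Section~\ref{sec:final} describes what is left. Item (2) covers the dihedral group of order $30$, which is hard already without the commutator \cite{IKKW-ICALP}. It also covers $(\Z_3\times\Z_5\times\Z_7)\rtimes\Z_2^2$ with three different non-trivial characters, although there any two of the three actions are independent.

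The plan of the proofs comes from \cite{IKK25}. One passes to quotients in which a single prime is responsible for the bottom layer, replaces polynomials by Boolean programs, and translates the programs into modular circuits. A \emph{Boolean program} over $A$ consists of a polynomial, an accepting set $S\subseteq A$, and an instruction $(b,a_0,a_1)$ for each variable. The instruction gives the variable the value $a_0$ or $a_1$ according to the input bit $b$. An input is accepted if the polynomial evaluates into $S$. The problem $\progsat(A)$ asks whether some input is accepted.

The last step in \cite{IKK25} is random sampling. It works because, under CDH, a short program that accepts one input accepts many. With the commutator this is false. If $v\in S_3$ has order three, then $[v,x_1,\dots,x_n]=[\dots[[v,x_1],x_2],\dots,x_n]$ is non-trivial on only a $2^{-n}$ fraction of the assignments. So our circuits must contain conjunctions of unbounded fan-in. The main observation is that only conjunctions of \emph{linear} conditions are needed.

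A \emph{flat} is a subset of $\F_2^m$ given by a system of affine equations. A \emph{flat sum} of length $s$ over $\F_p$ is an expression
\[
f(b)=\sum_{i=1}^{s}c_i\,(-1)^{q_i(b)}\,\one_{A_i}(b),
\]
where $c_i\in\F_p$, the $A_i$ are flats, and the $q_i$ are polynomials over $\F_2$ of degree at most $2$. It is \emph{linear} if all the $q_i$ are affine. A linear flat sum with values $0$ and $1$ is essentially a $\cl{MOD}_2\circ\cl{AND}\circ\cl{MOD}_p$-circuit, with the input layer written on the left.

\begin{thm}\label{thm:circuit}
Let $p$ be a prime, and let $H$ be a finite group having a normal $p$-subgroup with quotient of exponent at most $2$. From a Boolean program over $H^c$ one can compute in polynomial time a linear flat sum over $\F_p$ that is $1$ on the accepted inputs and $0$ on the others. Moreover $\progsat(H^c)$ is in \cl{RP}.
\end{thm}

This is our counterpart of \cite[Theorem 1.4]{IKK25}. Sampling is replaced by the isolation technique of Valiant and Vazirani \cite{VV86} together with exact summation over flats. This is why CDH is not needed.

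\section{Algebraic preliminaries}\label{sec:prelim}

All groups are finite, and \cite{Rob96} is our reference for standard facts. We write $x^y=y^{-1}xy$. The Fitting and Frattini subgroups are denoted by $F(G)$ and $\Phi(G)$. Every equation can be brought to the form $t=1$. It does not matter whether inversion is a basic operation, because $(xy)^{-1}=y^{-1}x^{-1}$ and $[x,y]^{-1}=[y,x]$ push all inverses to the leaves.

The squares of $G$ generate a normal subgroup. It is nilpotent if and only if $G/F(G)$ has exponent at most $2$. To express this condition by chief factors, let $\kappa(G)$ be the largest index in $G$ of the centralizer of a chief factor, with $\kappa(1)=1$.

\begin{lm}\label{lm:kappa}
$G/F(G)$ has exponent at most $2$ if and only if $\kappa(G)\leq2$.
\end{lm}

\begin{proof}
$F(G)$ is the intersection of the centralizers of all chief factors. So if $\kappa(G)\leq 2$, then $G/F(G)$ embeds in a power of $\Z_2$.

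Conversely, if $G/F(G)$ has exponent at most $2$, then $G$ is solvable. Each chief factor is then an irreducible $\F_p$-module for the elementary abelian $2$-group $G/F(G)$. For $p=2$ the action is trivial. For odd $p$ commuting involutions are simultaneously diagonalizable, so the module is a line on which the group acts by $\pm1$.
\end{proof}

The next lemma separates the primes.

\begin{lm}\label{lm:split}
Suppose that $G/F(G)$ is a $2$-group, and let $p$ range over the odd prime divisors of $|G|$. Then the Sylow subgroups $N_p$ are normal, $G=N\rtimes P$ with $N=\prod_pN_p$, and each $E_p$ is a quotient of $G/F(G)$. The groups $P$ and $G_p=N_p\rtimes E_p$ are quotients of $G$. The resulting map
\[
G\longrightarrow P\times\prod_p G_p
\]
is injective. Its image consists of the tuples $(\pi,(g_p)_p)$ such that, for every $p$, the elements $\pi$ and $g_p$ have the same image in $E_p$.
\end{lm}

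\begin{proof}
Each $N_p$ is a Sylow subgroup of $F(G)$ and hence is normal in $G$. This gives $G=N\rtimes P$. The subgroup $P\cap F(G)$ centralizes $N$, so $E_p$ is a quotient of $P/(P\cap F(G))\cong G/F(G)$.

The map sends $(n_p)_p\,\pi$ to $\pi\in P$ and to $(n_p,\pi C_P(N_p))\in G_p$. An element of $G$ is determined by $\pi$ and the $n_p$, and these can be chosen freely.
\end{proof}

We pass from polynomials to programs as in \cite[Fact 4.1]{IKK25}. Fix an ordering of a group $H$, and substitute
\begin{equation}\label{eq:bits}
x_j(b)=\prod_{g\in H}g^{\,b_{j,g}},\qquad b_{j,g}\in\{0,1\},
\end{equation}
for each variable $x_j$. Every factor is an instruction. So a polynomial with an accepting set becomes a Boolean program whose size is larger by a constant factor. Every assignment in $H$ arises from some input $b$. The image of $x_j(b)$ in any quotient of $H$ of exponent at most $2$ is a linear function of $b$.

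\section{Polynomial equivalence}

We derive Theorem~\ref{thm:eqv} from Theorem~\ref{thm:circuit} and the following lemma, which is proved in Section~\ref{sec:hard}.

\begin{lm}\label{lm:colour}
If $\kappa(G)\geq3$, then $\polsat(G^c)$ is \cl{NP}-hard, and $\poleqv(G^c)$ is \cl{co-NP}-hard for inputs without constants.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:eqv}]
The problem is clearly in \cl{co-NP}. If the squares generate a non-nilpotent subgroup, then Lemmas~\ref{lm:kappa} and~\ref{lm:colour} give hardness.

Otherwise $G/F(G)$ has exponent at most $2$. By Lemma~\ref{lm:split}, an identity $t=1$ holds in $G$ if and only if it holds in $P$ and in every $G_p$. Let $H$ be one of these groups. It satisfies the assumption of Theorem~\ref{thm:circuit}, with the prime $2$ when $H=P$. The identity fails in $H$ if and only if the program obtained from $t$ by \eqref{eq:bits}, with accepting set $H\setminus\{1\}$, accepts some input. So failure of the identity in $G$ is a disjunction of boundedly many questions in \cl{RP}.
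\end{proof}

\section{Polynomial satisfiability}

Solutions found in different quotients need not come from one solution in $G$. To make them compatible we impose additional conditions on the input bits. The first lemma below allows this, and the second shows what happens without independence. They are proved in Sections~\ref{sec:easy} and~\ref{sec:hard}, respectively.

\begin{lm}\label{lm:test}
For a fixed prime $p$, deciding whether a given flat sum over $\F_p$ takes a non-zero value is in \cl{RP}.
\end{lm}

\begin{lm}\label{lm:dependent}
Suppose that $G/F(G)$ has exponent at most $2$ and that $P$ does not act independently. Then 3-SAT with $m$ clauses reduces to $\polsat(G^c)$ in time $2^{O(\sqrt m\log m)}$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Item (1) follows from Lemmas~\ref{lm:kappa} and~\ref{lm:colour}. By the sparsification lemma, rETH excludes randomized algorithms for 3-SAT with running time $2^{o(m)}$ \cite{IPZ01,DHMTW14}. So item (2) follows from Lemma~\ref{lm:dependent}.

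For item (3), let $t(x_1,\dots,x_n)=1$ be the given equation. Let $a_j$ be the exponent sum of $x_j$ in $t$, to which commutators contribute $0$. For an abelian subgroup $O$ of $P$ put
\[
O_t=\{o_1^{a_1}\cdots o_n^{a_n}: o_1,\dots,o_n\in O\}.
\]
This is a subgroup, and it is easily computed.

\medskip\noindent
\emph{Case (a).} Let $E=\prod_pE_p$, and let $O$ be the kernel of $P\to E$. By independence $E=P/O$. In the abelian group $P$ we have $t=c\prod_jx_j^{a_j}$ for a constant $c$. The formula
\[
\Lambda(x_1O,\dots,x_nO)=\prod_jx_j^{a_j}\,O_t
\]
defines a homomorphism $\Lambda:E^n\to P/O_t$. A tuple $e\in E^n$ is the image of a solution in $P$ if and only if $\Lambda(e)=c^{-1}O_t$.

Let $\Lambda_p$ be the restriction of $\Lambda$ to the direct factor $E_p^n$. By Lemma~\ref{lm:split}, the equation is solvable in $G$ if and only if there are $\gamma_p\in P/O_t$ with $\prod_p\gamma_p=c^{-1}O_t$ such that, for every $p$,
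\begin{equation}\label{eq:local}
\text{$t=1$ has a solution in $G_p$ whose image $e_p\in E_p^n$ satisfies $\Lambda_p(e_p)=\gamma_p$.}
\end{equation}
There are boundedly many choices of $(\gamma_p)_p$.

To test \eqref{eq:local}, use the substitution \eqref{eq:bits} in $G_p$. Theorem~\ref{thm:circuit} gives a flat sum $f$ which is the indicator of $t=1$. Since $e_p$ is linear in $b$, the condition $\Lambda_p(e_p)=\gamma_p$ defines a flat $A$. So \eqref{eq:local} says that $f\cdot\one_A$ takes a non-zero value, and Lemma~\ref{lm:test} applies.

\medskip\noindent
\emph{Case (b).} Let $E_p\neq1$. The other subgroups $N_q$ are direct factors of $G$. An equation is solvable in a direct product if and only if it is solvable in each factor, and Theorem~\ref{thm:circuit} handles the $N_q$. So we may assume that $G=N_p\rtimes P$.

The subgroup $\Phi=\Phi(P)$ is generated by the squares of $P$. It is central in $P$ and centralizes $N_p$, so it is central in $G$. Multiplying each $x_j$ by $z_j\in\Phi$ multiplies $t$ by $\prod_j z_j^{a_j}$. Hence $t=1$ is solvable if and only if $t$ takes a value in $\Phi_t$. This happens if and only if some assignment in $G$ gives $t=1$ both in $G_p$ and in $P/\Phi_t$.

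Apply \eqref{eq:bits} in $G$. We claim that $t=1$ in $P/\Phi_t$ is equivalent to a bounded number of equations of degree at most $2$ in $b$. If some $a_j$ is odd, then $\Phi_t=\Phi$ and the condition is affine.

Suppose that all $a_j$ are even. Commutators in $P$ are central and bilinear, and $[x,y]^2=[x^2,y]=1$. So in $P$ we can collect $t$ to the form
\[
t=c\,\prod_jx_j^{a_j}\,\prod_{i<j}[x_i,x_j]^{m_{ij}}\,\prod_j[x_j,c_j].
\]
Let $\Omega$ be the group of elements of order at most $2$ in $\Phi/\Phi_t$. It contains the images of all commutators. It also contains the image of $g^{a_j}$ for each $g\in P$, because $g^{a_j}\in\Phi$ and $(g^2)^{a_j}\in\Phi_t$. Bilinearity and the identity $(xy)^a=x^ay^a[y,x]^{a(a-1)/2}$ now show that $c^{-1}t$ is a map of degree at most $2$ from the bits to the $\F_2$-space $\Omega$. Its coefficients can be read from its values on inputs with at most two ones. If $c\Phi_t\notin\Omega$ there is no solution. Otherwise the condition $c^{-1}t=c^{-1}$ consists of $\dim\Omega$ equations. This proves the claim.

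The indicator of an equation $q(b)=0$ is $(1+(-1)^{q(b)})/2$ in $\F_p$. Multiply these boundedly many indicators with the indicator of $t=1$ in $G_p$ given by Theorem~\ref{thm:circuit}. The product is a flat sum of polynomial length, and Lemma~\ref{lm:test} applies.
\end{proof}

\section{PolSat and PolEqv -- hardness}\label{sec:hard}

\begin{proof}[Proof of Lemma~\ref{lm:colour}]
Put $k=\kappa(G)$. We reduce from $k$-colourability, which is \cl{NP}-complete. Fix a chief series $G=K_0>\dots>K_r=1$.

Given a graph, take a variable $x_u$ for each vertex $u$. List the terms $x_ux_{u'}^{-1}$ for all edges $uu'$, and repeat this list $r$ times to obtain $y_1,\dots,y_m$. With fresh variables $z_0,\dots,z_m$ put
\[
w_0=z_0,\qquad w_j=[\,w_{j-1}^{\,z_j},\,y_j\,],\qquad w=w_m.
\]
Each $w_{j-1}$ is used once, so $w$ has size $O(m)$. It contains no constants.

Suppose that the graph is not $k$-colourable, and fix any assignment. The centralizer $C_i$ of $K_i/K_{i+1}$ has index at most $k$. So $u\mapsto C_ix_u$ is not a proper colouring, and every pass through the list of edges meets some $y_j\in C_i$. If the current value is in $K_i$ when a pass begins, then it stays in $K_i$, drops to $K_{i+1}$ at this $y_j$, and stays there. After $r$ passes we get $w=1$.

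Suppose now that the graph is $k$-colourable. Choose a chief factor $K/L$ whose centralizer $C$ has index $k$, with $|K|$ as small as possible. Assign the $x_u$ according to a colouring by cosets of $C$, so that no $y_j$ lies in $C$. Pick $z_0\in K\setminus L$. If $w_{j-1}\in K\setminus L$, then its conjugates generate $K$ modulo $L$, so $y_j$ does not commute with all of them modulo $L$. Hence $z_j$ can be chosen with $w_j\in K\setminus L$. In the end $w\in K\setminus L$. Thus $w=1$ is an identity if and only if the graph is not $k$-colourable.

For satisfiability, fix $g\in K\setminus L$ and consider the equation
\[
\prod_{i=1}^{|G|}[\,w^{u_i},v_i\,]=g
\]
with fresh variables $u_i,v_i$. It has no solution if $w$ is identically $1$.

If $w\in K\setminus L$, let $M$ be the subgroup generated by all $[w^u,v]$ with $u,v\in G$. It is normal in $G$ and lies in $K$. It does not lie in $L$, because $K/L$ is not central. Therefore $ML=K$, and $M/(M\cap L)\cong K/L$ is a chief factor with centralizer $C$. Minimality gives $M=K$. Every element of $M$ is a product of at most $|G|$ generators, and $1$ is one of the generators. So the equation has a solution.
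\end{proof}

The next proof uses the polynomials of Barrington, Beigel and Rudich \cite{BBR94} for two primes, as in \cite{IKKW-ICALP,IKK25}. Both primes have to read the same bits. The commutator lets us force this with a formula of linear size.

\begin{proof}[Proof of Lemma~\ref{lm:dependent}]
We first pass to $\bar G=G/\Phi(N)$. Let $e=|P|$, and let $\rho$ be the product of the odd primes dividing $|G|$. The $e$-th powers in $G$ are exactly the elements of $N$, and $\Phi(N)$ is generated by the commutators and the $\rho$-th powers of $N$. So the product $s$ of $|G|$ copies of $[y^e,z^e]\,u^{e\rho}$, in disjoint fresh variables, has range $\Phi(N)$. An equation $t=1$ is solvable in $\bar G$ if and only if $ts=1$, with the constants of $t$ lifted arbitrarily, is solvable in $G$. Hence it is enough to reduce 3-SAT to $\polsat(\bar G^c)$.

The group $N/\Phi(N)$ is abelian of square-free exponent, and $P$ acts on it by commuting involutions. We write it additively as a direct sum of subgroups $V_i=\langle v_i\rangle$ of prime orders $p_i$, where $\bar G$ acts on $V_i$ by a character $\chi_i:\bar G\to\{\pm1\}$. Then
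\begin{equation}\label{eq:comm}
[v,x]=(\chi_i(x)-1)\,v\qquad\text{for }v\in V_i,\ x\in\bar G.
\end{equation}

An automorphism of $N_p$ of order prime to $p$ which is trivial on $N_p/\Phi(N_p)$ is trivial. So the $\chi_i$ with $p_i=p$ generate the character group of $E_p$. For each $p$ choose a basis of this group among them. Since $P\to\prod_pE_p$ is not onto, the disjoint union of these bases is linearly dependent.

Let $I$ index a minimal dependent subfamily. Then $\prod_{i\in I}\chi_i=1$, and $I$ involves at least two primes, say $1,2\in I$ with $p_1\neq p_2$. Put $J=I\setminus\{1,2\}$. The characters indexed by $I\setminus\{2\}$ are independent, so there is $g\in\bar G$ with $\chi_1(g)=-1$ and $\chi_i(g)=1$ for all $i\in J$.

Let $\varphi(b_1,\dots,b_n)$ be a 3-CNF formula with $m$ clauses and $n\leq 3m$ variables. For $i\in J$ pick $g_i$ with $\chi_i(g_i)=-1$, and put
\[
W_i=[v_i,\ x_1g_i,\ \dots,\ x_ng_i].
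\]
By \eqref{eq:comm}, $W_i=(-2)^nv_i$ if $\chi_i(x_j)=1$ for all $j$, and $W_i=0$ otherwise. If the first alternative holds for all $i\in J$, then
\begin{equation}\label{eq:same}
\chi_1(x_j)=\chi_2(x_j)=(-1)^{b_j}\qquad(j=1,\dots,n)
\end{equation}
for some $b\in\{0,1\}^n$. Every $b$ arises in this way, with $x_j\in\{1,g\}$.

For $i=1,2$ let $q_i$ be the power of $p_i$ with $\sqrt m<q_i\leq p_i\sqrt m$. Let $\nu(b)$ be the number of clauses violated by $b$. By Lucas' theorem,
\[
h_i(b)=1-\binom{\nu(b)+q_i-1}{q_i-1}=1-\sum_{d<q_i}\binom{q_i-1}{d}\binom{\nu(b)}{d}
\]
vanishes modulo $p_i$ if and only if $q_i$ divides $\nu(b)$. Since $\nu(b)\leq m<q_1q_2$, both $h_1$ and $h_2$ vanish if and only if $b$ satisfies $\varphi$.

The number $\binom{\nu(b)}{d}$ is the $d$-th elementary symmetric polynomial in the indicators of violation, and each indicator is a product of three literals. So $h_i$ expands, in time $2^{O(\sqrt m\log m)}$, into a sum of monomials over $\F_{p_i}$. Under \eqref{eq:same}, formula \eqref{eq:comm} gives
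\[
\bigl[\,c\,(-2)^{-d}v_i,\ x_{j_1},\dots,x_{j_d}\bigr]=c\,b_{j_1}\cdots b_{j_d}\,v_i.
\]
Adding such commutators we obtain a polynomial $W_i$ with values in $V_i$, which equals $h_i(b)v_i$ under \eqref{eq:same}. The sum of the $V_i$ is direct. Therefore the single equation
\[
W_1+W_2+\sum_{i\in J}W_i=(-2)^n\sum_{i\in J}v_i
\]
is solvable if and only if $\varphi$ is satisfiable.
\end{proof}

\section{ProgSat -- easiness}\label{sec:easy}

Flat sums are closed under addition and multiplication. Lengths add and multiply accordingly, and linearity is preserved. Gaussian elimination keeps the description of each flat short.

The proof of Lemma~\ref{lm:test} combines two known tools: isolation \cite{VV86} and counting the zeros of a quadratic polynomial \cite{EK90}. We do not claim the combination as new. For $\cl{MOD}_2\circ\cl{AND}\circ\cl{MOD}_2$-circuits we recall it as an observation of R.~Williams; see also \cite{LPTWY17} for algorithms for such circuits.

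\begin{proof}[Proof of Lemma~\ref{lm:test}]
Let $f$ be a flat sum on $\F_2^m$. We first show that $\sum_{b\in B}f(b)$ can be computed in polynomial time for any flat $B$. It is enough to sum $(-1)^{q_i}$ over $A_i\cap B$. If this flat is not empty, parametrize it by $\F_2^d$. We then have to compute $\sum_{y\in\F_2^d}(-1)^{q(y)}$ for a multilinear $q$ of degree at most $2$.

If $q$ is affine, the sum is $0$ or $\pm2^d$. Otherwise, after renaming the variables,
\[
q=y_1y_2+y_1L_1+y_2L_2+q',
\]
where $L_1,L_2$ are affine and $L_1,L_2,q'$ do not involve $y_1,y_2$. Summing over $y_1,y_2$ gives $2(-1)^{L_1L_2+q'}$, and we continue with two variables fewer.

The algorithm tries $r=1,\dots,m+1$. For each $r$ it chooses a flat $B$ given by $r$ independent, uniformly random affine equations, and computes $\sum_{b\in B}f(b)$. It accepts if one of these sums is non-zero. So it never accepts the zero function.

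Suppose that the support $Z$ of $f$ is not empty. For some $r$ the number $\mu=|Z|2^{-r}$ lies in $(1/4,1/2]$. The events $b\in B$ have probability $2^{-r}$ and are pairwise independent. Hence
\[
\Pr\bigl[\,|Z\cap B|=1\,\bigr]\geq\mu(1-\mu)\geq 3/16.
\]
In that event the sum is a single non-zero value of $f$. Four repetitions raise the probability of acceptance above $1/2$.
\end{proof}

It remains to translate programs into flat sums. Triangular matrices were used for equations in the usual language by F\"oldv\'ari \cite{Fol17}. Here the point is that a commutator, although it mentions each argument twice, does not double the length of the flat sum.

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Consider the regular representation of $H$ over $\F_p$, of dimension $k=|H|$. A normal $p$-subgroup acts trivially on every composition factor. So, as in Lemma~\ref{lm:kappa}, each composition factor is a line on which $H$ acts by $\pm1$. We may therefore regard $H$ as a group of upper triangular $k\times k$ matrices with diagonal entries $\pm1$.

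Let the program have size $\ell$. Every node of its tree computes a matrix depending on the input $b$. Each diagonal entry of this matrix has the form $(-1)^{L(b)}$ with $L$ affine. This is clear at the leaves. It is preserved by products and inverses, and a commutator has diagonal entries $1$.

Call $j-i$ the \emph{height} of the position $(i,j)$. We construct linear flat sums for the entries of height $h\geq1$ at all nodes, by induction on $h$ and, for fixed $h$, from the leaves to the root. At a leaf an entry depends on at most one bit, so length $2$ suffices.

Let $X,Y\in H$ have diagonal entries $\alpha_i$ and $\beta_i$, respectively. For a position $(i,j)$ of height $h$ we have
\begin{align*}
(XY)_{ij}&=\beta_j\,X_{ij}+\alpha_i\,Y_{ij}+R,\\
(X^{-1})_{ij}&=-\alpha_i\alpha_j\,X_{ij}+R',\\
[X,Y]_{ij}&=\alpha_i\beta_i(\beta_j-\beta_i)\,X_{ij}+\alpha_i\beta_i(\alpha_i-\alpha_j)\,Y_{ij}+R''.
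\end{align*}
Each of $R,R',R''$ is a sum of at most $C$ monomials, where $C\geq2$ depends only on $k$. Each monomial is, up to sign, a product of diagonal entries and of \emph{at least two} off-diagonal entries of $X$ and $Y$ whose heights add up to $h$.

To verify this, write $X=D+U$ with $D$ diagonal and $U$ strictly upper triangular. Then $X^{-1}=\sum_{r<k}(-D^{-1}U)^rD^{-1}$, and similarly for $Y$. After expansion, every monomial in position $(i,j)$ follows a chain $i=i_0<\dots<i_r=j$ and contains one off-diagonal entry for each step. The monomials with $r\geq2$ form the remainder. Those with $r=1$ involve only the indices $i$ and $j$, so they are the same as for $2\times2$ matrices. In that case the first two formulas are immediate, and the third follows from $[X,Y]=1+(YX)^{-1}(XY-YX)$.

The coefficients of $X_{ij}$ and $Y_{ij}$ in all three formulas are linear flat sums of length \emph{one}. For the commutator this holds because
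\[
\beta_j-\beta_i=2\beta_j\cdot\one_{\{b\,:\,\beta_i(b)\neq\beta_j(b)\}},
\]
the set on the right is a flat, and the same applies to $\alpha_i-\alpha_j$.

We claim that all entries of height $h$ get length at most $(C\ell)^{2h-1}$. By induction on $h$, a monomial with $r\geq2$ off-diagonal entries has length at most $(C\ell)^{2h-r}\leq(C\ell)^{2h-2}$. So the length in position $(i,j)$ at a node exceeds the sum of the lengths in the same position at its children by at most $C(C\ell)^{2h-2}$. This bound also holds at the leaves. Summing over the at most $\ell$ nodes of a subtree proves the claim. Since $h<k$, the construction takes polynomial time.

Let $T(b)$ be the matrix at the root, and let $S$ be the accepting set. The indicator of acceptance is
\[
\sum_{g\in S}\ \prod_{i\leq j}\Bigl(1-\bigl(T_{ij}(b)-g_{ij}\bigr)^{p-1}\Bigr).
\]
This is a fixed polynomial in the entries of $T$, so it expands to a linear flat sum of polynomial length. Lemma~\ref{lm:test} now puts $\progsat(H^c)$ in \cl{RP}.
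\end{proof}

\section{Final Remarks}\label{sec:final}

Lemma~\ref{lm:test} also says something about the usual language of groups. There an unconditional algorithm for $\poleqv$ is known for semidirect products of a nilpotent and an abelian group \cite{FH20}. For groups such as $\Z_3^2\rtimes Q_8$ and $S_3\wr\Z_2$ the algorithm of \cite{IKK25} relies on CDH. For these two groups the hypothesis can be dropped.

\begin{fact}
Suppose that $G/F(G)$ is a $2$-group whose Frattini subgroup is central and has exponent at most $2$. Then $\poleqv(G)$, without the commutator, is in \cl{co-RP}.
\end{fact}

\begin{proof}
By Lemma~\ref{lm:split} and Theorem~\ref{thm:circuit} it is enough to treat $G_p$ for odd $p$. The group $E_p$ inherits the assumption. Write its elements as $g_1^{a_1}\cdots g_r^{a_r}z$, where the $g_i$ form a basis modulo $\Phi(E_p)$, $a_i\in\{0,1\}$ and $z\in\Phi(E_p)$. In these $\F_2$-coordinates the product is $(a+a',\,z+z'+\beta(a,a'))$ with $\beta$ bilinear.

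After \eqref{eq:bits} a polynomial is a word of $\ell$ letters, each depending on at most one bit. The image in $E_p$ of any subword has coordinates of degree at most $2$ in the bits. By Fourier expansion in these coordinates, every $\F_p$-valued function of this image is a flat sum of length at most $|E_p|$.

Write the regular representation of $G_p$ over $\F_p$ along a composition series. Each letter becomes $D+U$, where the block diagonal part $D$ is a representation of $E_p$ and $U$ is strictly block upper triangular. Expand the word. Only products with fewer than $|G_p|$ factors $U$ survive, and there are $\ell^{O(1)}$ of them. The entries of each $U$, and of each run of consecutive factors $D$, are flat sums of bounded length. So every entry of $t-1$ is a flat sum of polynomial length, and we test it by Lemma~\ref{lm:test}.
\end{proof}

Theorem~\ref{thm:sat} leaves a gap. It does not cover the non-nilpotent groups in which the squares generate a nilpotent subgroup, $P$ acts independently, and neither (a) nor (b) holds. The smallest ones have order $48$, and the dihedral group of that order is an example. In general the equation in $P$ then imposes conditions of degree three or more, or couples several primes in a non-linear way. Our summation over flats handles neither.

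\begin{prob}
Is $\polsat(G^c)$ in \cl{RP} whenever the squares of $G$ generate a nilpotent subgroup and a Sylow $2$-subgroup acts independently?
\end{prob}

Random bits enter our algorithms only through Lemma~\ref{lm:test}. A deterministic test for linear flat sums would turn Theorem~\ref{thm:eqv} into a dichotomy between \cl{P} and \cl{co-NP}-complete.

\begin{prob}
Is $\poleqv(S_3^c)$ in \cl{P}?
\end{prob}

\end{document}
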